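# Orbit configuration spaces in genus zero, from Mayer–Vietoris and one relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Maassarani's theorem on orbit configuration spaces of finite groups of homographies. It covers the cohomology ring over any subring of $\mathbb C$, its presentation, formality, asphericity and the lower central series formula. A basis of the cohomology comes from one Mayer–Vietoris sequence. The presentation comes from unique factorization and the identity $du\wedge d(1-u)=0$.

## 1. The theorem

Let $G\subset \mathrm{PGL}_2(\mathbb C)$ be a finite group. Let $Z\subset\mathbb P^1$ be a finite $G$-stable set such that $G$ acts freely on $\mathbb P^1\setminus Z$. Put
$$X_n=\{(z_1,\dots,z_n)\in(\mathbb P^1\setminus Z)^n : z_i\notin Gz_j\text{ for } i\ne j\},$$
with $X_0$ a point. Fix a unital subring $R\subset\mathbb C$.

Write $P(t)$ for the Poincaré polynomial of $X_n$. For a group $\Pi$ with lower central series $\Gamma_i\Pi$, put $\mathrm{gr}_i\Pi=\Gamma_i\Pi/\Gamma_{i+1}\Pi$. Let $\phi_i$ be the rank of $\mathrm{gr}_i\pi_1X_n$. Let $F(m)$ be the free group of rank $m$, and put
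$$w_i(m)=\frac1i\sum_{d\mid i}\mu(d)\,m^{i/d}.$$
A semidirect product $F\rtimes Q$ is *almost direct* if $Q$ acts trivially on the abelianization of $F$.

Suppose first that $Z\neq\emptyset$. As in [M1], choose the coordinate on $\mathbb P^1$ so that $\infty\in Z$. Write $gz=(g_{11}z+g_{12})/(g_{21}z+g_{22})$. Then $X_n$ is the complement in $\mathbb C^n$ of the zero sets of the polynomials
$$f_k^p=z_k-p,\qquad f_{ik}^g=(g_{21}z_k+g_{22})z_i-(g_{11}z_k+g_{12}),$$
where $1\le k\le n$, $1\le i<k$, $p\in Z\setminus\{\infty\}$ and $g\in G$. These polynomials are pairwise non-proportional. They are irreducible, since each has degree one in some variable, with coprime coefficients. Call $k$ the *level* of $f_k^p$ and $f_{ik}^g$. The number of polynomials of level $k$ is
$$\alpha_k=|G|(k-1)+|Z|-1 .$$

Let $\Omega_R$ be the $R$-algebra of forms generated by the closed forms
$$\omega_f=\frac1{2\pi\sqrt{-1}}\frac{df}{f},$$
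where $f$ runs over these polynomials. Let $\Lambda$ be the exterior $R$-algebra on symbols $e_f$. A monomial is *standard* if the levels of its factors strictly increase.

A *unit* on $X_n$ is a quotient of two polynomials that have no zero on $X_n$. By the Nullstellensatz, such a polynomial divides a power of $\prod f$. Hence every unit is uniquely of the form $u=c\prod f^{m_f}$, with $c\in\mathbb C^*$ and $m_f\in\mathbb Z$. Put
$$[u]=\sum m_fe_f\in\Lambda .$$

**Theorem 1.** *Suppose $Z\ne\emptyset$.*

1. *Integration is an isomorphism of graded $R$-algebras $\Omega_R\to H^*(X_n;R)$.*
2. *The kernel of $\Lambda\to\Omega_R$, $e_f\mapsto\omega_f$, is generated by the products $[u][1-u]$, where $u$ and $1-u$ are units. The explicit relations (R1)–(R4) of Section 6 generate the same ideal. The standard monomials are a basis of $\Omega_R$.*
3. *$H_*(X_n;R)$ and $H^*(X_n;R)$ are free of finite rank, and $P(t)=\prod_{k=1}^n(1+\alpha_kt)$.*
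4. *$X_n$ is formal over $\mathbb Q$.*
5. *$X_n$ is a $K(\pi,1)$.*
6. *$\pi_1X_n$ is an iterated almost direct product of $F(\alpha_n),\dots,F(\alpha_1)$, and*
$$\phi_i=\sum_{k=1}^n w_i(\alpha_k),\qquad P(-t)=\prod_{i\ge1}(1-t^i)^{\phi_i}.$$

If $Z=\emptyset$, then $G=1$, because every homography has a fixed point.

**Theorem 2.** *Suppose $Z=\emptyset$ and $n\ge1$. Then $X_n$ is formal. If $n\le2$ or $\frac12\in R$, an explicit $R$-algebra of closed forms maps isomorphically onto $H^*(X_n;R)$ by integration. For $n\le 2$, the space $X_n$ is simply connected and $P(t)=1+t^2$. For $n\ge3$,*
$$P(t)=(1+t^3)\prod_{k=2}^{n-2}(1+kt),\qquad \phi_i=\sum_{k=2}^{n-2}w_i(k),\qquad \frac{P(-t)}{1-t^3}=\prod_{i\ge1}(1-t^i)^{\phi_i}.$$

### Previous work

These are the main results (1)–(8) of Maassarani [M1], where the presentation is given in its explicit form. In the case $Z=\emptyset$, the factors $1+t^2$ and $1+t^3$ are misprinted there as $t^2$ and $t^3$.

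The cases that are hyperplane arrangements go back to Arnold [A], Brieskorn [Bri], Orlik–Solomon [OS] and Falk–Randell [FR]. Feichtner and Ziegler [FZ] computed the ring for $Z=\emptyset$.

The proof in [M1] is the only proof of the whole theorem that I know. The second derivation of the LCS formula in [M2] uses the formality proved in [M1]. For the related class of strictly supersolvable toric arrangements, Bibby, Cohen and Delucchi [BCD] obtain the ring from braid monodromy and the cohomology of almost direct products [C2]. That route passes through the fundamental group, and does not by itself identify the ring with an algebra of forms.

### What is new

The contribution is the proof. Like [M1], it follows Arnold's plan: relations give a spanning set, and topology shows that this set is a basis. The main steps are replaced as follows.

| Step | In [M1] | Here |
|---|---|---|
| Basis of cohomology | Fibration theorem, generators of $\pi_1$, their period matrix, Leray–Hirsch (§§2.1, 2.3, 3.3, 4.1) | One Mayer–Vietoris sequence |
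| The relations hold | Transformation rules under $G^n\rtimes\mathfrak S_n$, then pullbacks and specializations of Arnold's identity (§§3.1, 3.2) | $du\wedge du=0$ |
| The relations suffice | Four explicit families of relations (§3.2) | Unique factorization |
| The product is almost direct | The loops and periods again (§5.1) | Winding numbers |

No explicit relation is needed to obtain the presentation. Section 6 only translates it into Maassarani's notation. The proof also applies to a larger class of spaces (Section 7), and it removes the hypothesis in [M1] that $R$ is a principal ideal domain when $Z=\emptyset$.

Several ingredients have precedents. Treating the punctures of a fibre as functions on the base is the viewpoint of Cohen's root maps [C1] and Brown's linear fibrations [Bro]. The relation $[u][1-u]=0$ is the Steinberg relation, used for hyperplane complements in [Ch]. Lemma 5 is due to Falk and Randell, and Section 5 uses the same splitting as [FZ, M1].

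Besides textbook facts such as the Künneth and de Rham theorems, we quote two general results. Both are also used in [M1].

**(S)** Let $M$ be a connected smooth manifold with finite-dimensional rational cohomology. If a graded algebra of closed complex forms maps isomorphically onto $H^*(M;\mathbb C)$, then $M$ is formal over $\mathbb Q$. This is descent of formality from $\mathbb C$ to $\mathbb Q$; see [S, §12] and [HS, §6].

**(W)** The group $\mathrm{gr}_iF(m)$ is free abelian of rank $w_i(m)$, and $\prod_{i\ge1}(1-t^i)^{w_i(m)}=1-mt$. This is Witt's formula [MKS, Ch. 5].

## 2. Removing disjoint graphs

Let $B$ be a connected manifold, and let $A$ be a finite set of continuous functions $B\to\mathbb C$ with pairwise disjoint graphs. Let $E\subset B\times\mathbb C$ be the complement of these graphs. The projection $E\to B$ has the section
$$x\mapsto\Big(x,\ 1+\sum_{a\in A}|a(x)|\Big).$$
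For each $a\in A$, choose an equation
$$f_a(x,z)=c_a(x)\,(z-a(x))$$
of its graph, with $c_a:B\to\mathbb C^*$ continuous. Let $\theta_a\in H^1(E;R)$ be the pullback by $f_a$ of the standard generator of $H^1(\mathbb C^*;R)$.

**Lemma 3.** *With coefficients in $R$, the $H^*(B)$-module $H^*(E)$ is free on $1$ and the $\theta_a$, $a\in A$. Also $H_q(E)\cong H_q(B)\oplus H_{q-1}(B)^{|A|}$.*

*Proof.* For $S\subset A$, let $E_S$ be the complement of the graphs of the members of $S$. We prove the lemma for $E_S$ by induction on $|S|$. It is clear for $E_\emptyset=B\times\mathbb C$. It holds for $E_{\{a\}}$ by the Künneth formula, because $(x,z)\mapsto(x,f_a(x,z))$ identifies $E_{\{a\}}$ with $B\times\mathbb C^*$.

Let $a\notin S$. Since the graphs are disjoint,
$$E_S\cup E_{\{a\}}=B\times\mathbb C,\qquad E_S\cap E_{\{a\}}=E_{S\cup\{a\}}.$$
The map $H^*(B)\to H^*(E_{\{a\}})$ is injective. So the Mayer–Vietoris sequence reduces to an exact sequence of $H^*(B)$-modules
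$$0\to H^*(B)\xrightarrow{(1,-1)} H^*(E_S)\oplus H^*(E_{\{a\}})\to H^*(E_{S\cup\{a\}})\to0 .$$
The middle term is free on two copies of $1$ and the $\theta_b$, $b\in S\cup\{a\}$. Passing to the quotient identifies the two copies of $1$, which proves the first claim.

In homology, $H_q(E_{\{a\}})=H_q(B)\oplus H_{q-1}(B)$ maps to $H_q(B)$ by the first projection. The same cover therefore gives $H_q(E_{S\cup\{a\}})\cong H_q(E_S)\oplus H_{q-1}(B)$. ∎

When $Z\neq\emptyset$, the projection $X_k\to X_{k-1}$ is of this form. Take
$$A_k=(Z\setminus\{\infty\})\ \cup\ \{g^{-1}z_i: g\in G,\ i<k\},$$
a set of $\alpha_k$ functions on $X_{k-1}$. At each point of $X_{k-1}$ their values are finite and distinct, because the orbits $Gz_i$ are free, pairwise disjoint and disjoint from $Z$. By definition, $X_k$ is the complement of their graphs.

The polynomials of level $k$ serve as the equations $f_a$:
$$f_k^p=z_k-p,\qquad f_{ik}^g=(g_{21}z_i-g_{11})\,(z_k-g^{-1}z_i).$$
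Here $c_a$ is, up to sign, the denominator of $a$, so it has no zero on $X_{k-1}$. At a given level we write $e_a$ and $\omega_a$ for $e_{f_a}$ and $\omega_{f_a}$.

## 3. The cohomology ring: Theorem 1 (1)–(4)

Let $I\subset\Lambda$ be the ideal generated by the products $[u][1-u]$, where $u$ and $1-u$ are units.

**The relations hold.** The map $\Lambda\to\Omega_R$ sends $[u]$ to $du/(2\pi\sqrt{-1}\,u)$. It kills $I$, since $du\wedge d(1-u)=0$. With the de Rham theorem we obtain homomorphisms of graded algebras
$$\Lambda/I\twoheadrightarrow\Omega_R\longrightarrow H^*(X_n;\mathbb C).\tag{$*$}$$
The second sends $\omega_a=f_a^*\big(dz/(2\pi\sqrt{-1}\,z)\big)$ to $\theta_a$.

**The standard monomials span $\Lambda/I$.** For distinct $a,b\in A_k$, put
$$u=\frac{z_k-a}{b-a}=\frac{f_a}{c_a\,(b-a)},\qquad\text{so that}\qquad 1-u=\frac{z_k-b}{a-b}=\frac{f_b}{c_b\,(a-b)}.\tag{$**$}$$
The polynomials $c_a$, $c_b$ and $c_ac_b(a-b)$ have no zero on $X_{k-1}$. So the denominators in $(**)$ are units on $X_{k-1}$, and their factorizations involve only levels below $k$. The relation $[u][1-u]=0$ thus reads
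$$(e_a+\xi)(e_b+\eta)=0,$$
where $\xi$ and $\eta$ are integer combinations of generators of level below $k$.

Consequently, in $\Lambda/I$, a monomial with two factors of the same level is either zero or a combination of monomials with a smaller sum of levels. By induction on that sum, the standard monomials span.

**They map to a basis.** Apply Lemma 3 for $k=1,\dots,n$. It gives (3), and shows that the standard monomials in the $\theta_a$ are an $R$-basis of $H^*(X_n;R)$. The same holds over $\mathbb C$, so $H^*(X_n;R)$ is a subring of $H^*(X_n;\mathbb C)$.

The composite $(*)$ takes a spanning family to an $R$-basis of this subring. It is therefore injective, with image $H^*(X_n;R)$. Since its first arrow is onto,
$$\Lambda/I\ \cong\ \Omega_R\ \cong\ H^*(X_n;R).$$
This proves (1) and the presentation and basis in (2). Statement (4) follows from (1) for $R=\mathbb C$, by (S). ∎

The spanning argument used only the units $(**)$. The same proof therefore shows that their relations alone generate the kernel. Section 6 writes them out.

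## 4. Homotopy groups: Theorem 1 (5) and (6)

**Lemma 4.** *In the setting of Section 2, $\pi_qE\cong\pi_qB$ for $q\ge2$, and $\pi_1E$ is an almost direct product $F(|A|)\rtimes\pi_1B$.*

*Proof.* Fix $x_0\in B$. Choose $\delta>0$ smaller than all distances between the points $a(x_0)$, and put
$$h_x(z)=z+\sum_{a\in A}\big(a(x)-a(x_0)\big)\max\Big(0,\ 1-\frac{|z-a(x_0)|}{\delta}\Big).$$
For $x$ in a small neighbourhood $U$ of $x_0$, the map $h_x-\mathrm{id}$ is $\frac12$-Lipschitz. By the contraction principle, $(x,z)\mapsto(x,h_x(z))$ is a homeomorphism of $U\times\mathbb C$. Since $h_x(a(x_0))=a(x)$, it trivializes $E$ over $U$.

Thus $E\to B$ is a fibre bundle with a section, and its fibre is a plane with $|A|$ punctures. The homotopy sequence gives the claim about $\pi_q$. It also gives $\pi_1E=F\rtimes\pi_1B$, where $F\cong F(|A|)$ is the fundamental group of the fibre.

The map $(f_a)_a:E\to(\mathbb C^*)^A$ induces a homomorphism $\pi_1E\to\mathbb Z^A$. On $F$ it records the winding numbers about the punctures, so it restricts to the abelianization map of $F$. A homomorphism to an abelian group is invariant under conjugation. Hence the product is almost direct. ∎

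We include a proof of the following lemma of [FR], which [M1] quotes.

**Lemma 5.** *If $\Pi=F\rtimes Q$ is almost direct, then $\mathrm{gr}_i\Pi\cong \mathrm{gr}_iF\oplus\mathrm{gr}_iQ$.*

*Proof.* Write $\Pi_i,F_i,Q_i$ for the lower central series. The hypothesis says that $[\Pi,F]\subset F_2$. The three subgroups lemma gives
$$[F_{j+1},\Pi]\subset[[F,\Pi],F_j]\,[[\Pi,F_j],F],\qquad [\Pi_{i+1},F_j]\subset[[\Pi,F_j],\Pi_i]\,[[F_j,\Pi_i],\Pi].$$
By induction on $j$, the first inclusion yields $[\Pi,F_j]\subset F_{j+1}$. By induction on $i$, the second then yields $[\Pi_i,F_j]\subset F_{i+j}$.

So, modulo $F_{i+1}$, the group $F_i$ is central and $F$ commutes with $\Pi_i$. If $\Pi_i=F_iQ_i$, it follows that
$$\Pi_{i+1}=[F_iQ_i,\,QF]=F_{i+1}Q_{i+1}.$$
Hence $\Pi_i=F_i\rtimes Q_i$ for all $i$. Taking successive quotients, which are abelian, proves the lemma. ∎

Applying Lemma 4 to each $X_k\to X_{k-1}$ proves (5) and the first assertion of (6). Lemma 5 and (W) give $\phi_i=\sum_kw_i(\alpha_k)$, and then
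$$\prod_{i\ge1}(1-t^i)^{\phi_i}=\prod_{k=1}^n(1-\alpha_kt)=P(-t).$$
This proves (6). ∎

## 5. The unpunctured sphere: Theorem 2

For $n\le2$, the first projection $X_n\to\mathbb P^1=S^2$ is a homotopy equivalence. Indeed, for $n=2$ one slides $z_2$ along the shortest arc to the antipode of $z_1$. The required algebra is $R\oplus R\nu$, where $\nu$ is the pullback of an area form of total area $1$.

For $n\ge3$, let $Y$ be the configuration space of $n-3$ points in $\mathbb P^1\setminus\{0,1,\infty\}$. Theorem 1 applies to $Y$, with $\alpha_k=k+1$. Since $\mathrm{PGL}_2(\mathbb C)$ acts simply transitively on triples of distinct points, the map
$$\mathrm{PGL}_2(\mathbb C)\times Y\to X_n,\qquad (h,y)\mapsto(h0,h1,h\infty,hy_1,\dots,hy_{n-3})$$
is a diffeomorphism. By Gram–Schmidt, $\mathrm{PGL}_2(\mathbb C)$ is diffeomorphic to $\mathrm{PSU}(2)\times\mathbb R^3=\mathbb{RP}^3\times\mathbb R^3$.

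Let $\nu$ be the pullback to $X_n$ of a volume form on $\mathbb{RP}^3$ of total volume $1$. If $\frac12\in R$, then $H^*(\mathbb{RP}^3;R)$ is free on $1$ and the volume class. The Künneth formula applies over $R$, since $H^*(Y;R)$ is free of finite rank. It shows that the algebra
$$\Omega_R(Y)\oplus\nu\wedge\Omega_R(Y)$$
maps isomorphically onto $H^*(X_n;R)$, and that $P(t)$ is $1+t^3$ times the Poincaré polynomial of $Y$.

Also $\pi_1X_n=\mathbb Z/2\times\pi_1Y$, so $X_n$ and $Y$ have the same ranks $\phi_i$. The stated formulas follow from Theorem 1. For every $n$, formality follows from (S) by taking $R=\mathbb C$. ∎

## 6. The relations written out

Assume again that $Z\ne\emptyset$. Write $e_k^p$ and $e_{ik}^g$ for the generators. As in [M1], set $e_k^\infty=0$ and $e_{ki}^{g^{-1}}=e_{ik}^g$. The latter convention is consistent, because $f_{ki}^{g^{-1}}$ and $f_{ik}^g$ are proportional.

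For $g,h\in G$ and indices $i,j$ with $(i,h)\ne(j,g)$, put
$$\varepsilon=\begin{cases}e_{ij}^{hg^{-1}}& \text{if } i\ne j,\\ e_i^r+e_i^s& \text{if } i=j.\end{cases}$$
In the second case, $r$ and $s$ are the fixed points of $hg^{-1}\neq1$. They are distinct because $hg^{-1}$ has finite order, and they lie in $Z$ by freeness. For $p\in Z\setminus\{\infty\}$ we have
$$[h^{-1}z_i-p]=e_i^{hp}-e_i^{h\infty},\qquad [h^{-1}z_i-g^{-1}z_j]=\varepsilon-e_i^{h\infty}-e_j^{g\infty}.$$

The first formula lists the zero and the pole of a homography. For the second, lift $g,h$ to $\mathrm{SL}_2(\mathbb C)$ and put $v_i=(z_i,1)^{T}$. The denominators of $h^{-1}z_i$ and $g^{-1}z_j$ contribute $-e_i^{h\infty}-e_j^{g\infty}$. Over their product, the numerator of the difference is
$$\det(h^{-1}v_i,g^{-1}v_j)=\det(v_i,hg^{-1}v_j).$$
If $i\neq j$, this is $f_{ij}^{hg^{-1}}$. If $i=j$, it is a nonzero quadratic form in $v_i$ that vanishes on the lines $r$ and $s$. In both cases it contributes $\varepsilon$.

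Now substitute in $(**)$. For $(a,b)=(p,q)$, $(h^{-1}z_i,p)$ and $(h^{-1}z_i,g^{-1}z_j)$, the product $[u][1-u]$ is, respectively,
$$e_k^pe_k^q,\qquad (e_{ik}^h-e_i^{hp})(e_k^p-e_i^{hp}+e_i^{h\infty}),\qquad (e_{ik}^h+e_j^{g\infty}-\varepsilon)(e_{jk}^g+e_i^{h\infty}-\varepsilon).$$
Expand these, using the first to simplify the others, and separate the cases $i\ne j$ and $i=j$ in the third. The relations become
$$e_k^pe_k^q=0,\tag{R1}$$
$$e_{ik}^he_k^p=e_{ik}^he_i^{hp}+e_i^{hp}e_k^p+e_i^{h\infty}e_{ik}^h,\tag{R2}$$
$$e_{ik}^he_{jk}^g=e_{ij}^{hg^{-1}}(e_{jk}^g-e_{ik}^h)+e_j^{g\infty}(e_{ij}^{hg^{-1}}-e_{jk}^g)+e_i^{h\infty}(e_{ik}^h-e_{ij}^{hg^{-1}})+e_i^{h\infty}e_j^{g\infty},\tag{R3}$$
$$e_{ik}^he_{ik}^g=(e_i^r+e_i^s)(e_{ik}^g-e_{ik}^h)-e_i^{g\infty}e_{ik}^g+e_i^{h\infty}e_{ik}^h .\tag{R4}$$
By Section 3 they generate the kernel of $\Lambda\to\Omega_R$. This completes Theorem 1 (2).

These are the relations of [M1, §3.2], except that one superscript $hg^{-1}$ in (R3) is misprinted there as $h^{-1}g$. In [M1] they are also imposed when $k$ is not the largest index. The calculation above does not use the order of the indices, so those instances lie in $I$ as well. The two presentations therefore agree.

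## 7. Remarks

**Invariance.** The algebra $\Omega_R$ is generated by the forms $du/(2\pi\sqrt{-1}\,u)$ for all invertible regular functions $u$ on $X_n$. So it is independent of the coordinate on $\mathbb P^1$. It is also stable under every algebraic automorphism of $X_n$, in particular under $G^n\rtimes\mathfrak S_n$.

**Other towers.** Start from a point, and obtain each $X_k$ from $X_{k-1}\times\mathbb C$ by removing $\alpha_k$ pairwise disjoint graphs of regular functions. Write each function in lowest terms as $a=d_a/c_a$, and take $f_a=c_az_k-d_a$. Sections 3 and 4 apply word for word. So Theorem 1, apart from the list (R1)–(R4), holds for every such tower.

**Topological actions.** A free, orientation-preserving action of a finite group on a finitely punctured sphere extends to the end compactification $S^2$. By Kerékjártó's theorem, a finite group of orientation-preserving homeomorphisms of $S^2$ is conjugate to a subgroup of $\mathrm{SO}(3)\subset\mathrm{PGL}_2(\mathbb C)$; see [K]. Hence, as observed in [M1], the orbit configuration spaces of all such actions are homeomorphic to the spaces $X_n$ treated here.
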